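# All support transitions of the amplitude-constrained Gaussian channel, in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how the capacity-achieving input of the Gaussian channel on $\mathbb R^n$ with $|X|\le A$ changes as $A$ grows, for every $n$. There is an infinite discrete sequence of transitions. They alternate between the birth of an atom at the origin and the opening of that atom into a sphere, and every sphere moves strictly outward. Every transition is transversal, and the rate lost by keeping the previous type of constellation is quadratic with a positive coefficient. Capacity is continuously differentiable, and it fails to be twice differentiable exactly at the transitions. This answers a question of Liu, Xu and Xu, who certified five transitions by computer. The proof uses no numerical computation.

## 1. Introduction

Let $Y=X+Z$ in $\mathbb R^n$, where $Z$ is standard normal and independent of $X$, and $|X|\le A$. For an input law $P$, let $f_P$ be the output density, $I(P)$ the mutual information in nats, and $i(x;P)=D(\mathcal N(x,\mathrm{Id})\|f_P)$. The capacity is $C(A)=\max I(P)$.

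We use the following standard facts [1–4].

- $I$ is weakly continuous on the laws on a ball and has a unique maximizer $P_A$.
- $P_A$ is isotropic (invariant under $O(n)$) and has finitely many support radii.
- A law $P$ on the ball equals $P_A$ if and only if $i(x;P)\le I(P)$ for $|x|\le A$, with equality on the support of $P$.

For isotropic $P$, let $K(P)$ be the number of support points on a line through the origin. Each sphere of positive radius counts twice, and an atom at the origin counts once. For $n=1$ this is the support size.

### Previous results

Sharma and Shamai [5] studied the first two scalar transitions and conjectured that the support size increases in steps of one. Dytso, Al, Poor and Shamai [6] characterized the first threshold, where a single sphere stops being optimal, in every dimension. For $n=1$, Barletta and Dytso [7] proved that the support size changes only at the origin and by at most one, leaving the direction open.

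Liu, Xu and Xu [8] used interval arithmetic to certify the first three transitions for $n=1$ and the first two for $n=2$. At these five points they proved transversality, the onset laws, a quadratic rate loss and a jump in $C''$. They asked whether the same laws hold at later transitions and in higher dimensions.

The subsequent preprint [9, Theorem 1.1] settles the crossing direction at every *scalar* threshold, and hence scalar monotonicity. The growth of the scalar support size is studied in [9–11]. For $n\ge2$, the strongest results on transitions that I know are those of [6] and [8].

### New results

For isotropic $P$, write $i(x;P)=\Phi_P(|x|^2)$ and define

$$
g(P)=\begin{cases}\Phi_P(0)-I(P),&P(\{0\})=0,\\ \Phi_P'(0),&P(\{0\})>0.\end{cases}
$$

**Theorem 1.** Fix any $n\ge1$. There is a sequence $0=A_0<A_1<A_2<\cdots\to\infty$ such that the following hold for every $k\ge1$.

**(a) Classification.** $K(P_A)=k+1$ for $A\in(A_{k-1},A_k]$.

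**(b) Outward motion.** On this interval, the masses, the squared radii and $C$ are real-analytic, and they extend analytically across its positive endpoints. The squared radius of every sphere has strictly positive derivative. If the origin is an atom, $e^{C(A)}P_A(\{0\})$ has strictly positive derivative.

**(c) Transversality and onset.** Let $Q_A$ be the analytic continuation of $P_A$ from the left of $A_k$. Then

$$
g(Q_{A_k})=0,\qquad g_k:=\tfrac{d}{dA}g(Q_A)\big|_{A=A_k}>0 .
$$

Let $\delta=A-A_k\downarrow0$.

- If $k$ is odd, an atom appears at the origin with mass $\ell_k\delta+O(\delta^2)$, where $\ell_k>0$.
- If $k$ is even, the atom at the origin, of mass $\mu_k>0$, opens into a sphere of mass $\mu_k+O(\delta)$ and squared radius $c_k\delta+O(\delta^2)$, where $c_k>0$.

**(d) Rate loss.** For small $\delta>0$, $Q_A$ is the unique best isotropic input with $K\le k+1$ at amplitude $A$, and

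$$
C(A)-I(Q_A)=\kappa_k\delta^2+O(\delta^3),\qquad
\kappa_k=\begin{cases}\frac12 g_k\ell_k,&k\text{ odd},\\[2pt] \frac12\mu_kg_kc_k,&k\text{ even}.\end{cases}
$$

Consequently $C\in C^1(0,\infty)$ and $C''(A_k+)-C''(A_k-)=2\kappa_k>0$.

Call an isotropic input with finitely many radii and largest radius $A>0$ *stationary* if $\Phi_P(r^2)$ has the same value at all support radii $r$, and $\Phi_P'(r^2)=0$ at those with $0<r<A$.

**Theorem 2.** A stationary input $P$ with largest radius $A$ equals $P_A$ if and only if $g(P)\le0$. For each $k\ge1$ there is exactly one stationary input, over all amplitudes, with $K(P)=k+1$ and $g(P)=0$. It is $P_{A_k}$.

Thus each threshold is determined by the unique admissible solution of a finite system of equations. No separate check of the optimality inequality over the ball is needed.

For $n=1$, monotonicity is due to [9]. I have seen only excerpts of [9–11], so I claim novelty only for $n\ge2$. The proof covers $n=1$ too and uses no result of [7–11]. We do not compute new numerical enclosures or the growth rate of $A_k$.

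### Method

We count zeros by total positivity, as in [4, 7], and work in the squared radius, as in [8]. The formulas for $\kappa_k$ have the form found in [8]. The difficulty is to prove nondegeneracy.

The velocities of the spheres satisfy a system $v=\mathsf Nv+e$ with positive coefficients, so it suffices to show that $\mathsf N$ has spectral radius less than one. Translation invariance gives such a bound for a different matrix, associated with spherical harmonics of degree one. The main new step, Proposition 8, compares the two matrices entry by entry. It combines a Bessel bridge formula with a correlation inequality.

## 2. Radial kernels

Put $\eta=n/2$ and $d\sigma(y)=y^{\eta-1}dy$ on $[0,\infty)$. With $\mathrm I_\nu$ the modified Bessel function, define

$$
T_\nu(s,y)=e^{-s-y}\sum_{j\ge0}\frac{(sy)^j}{j!\,\Gamma(j+\nu)}
=e^{-s-y}(sy)^{(1-\nu)/2}\,\mathrm I_{\nu-1}(2\sqrt{sy}),
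$$

and set $T=T_\eta$, $\tilde T=T_{\eta+1}$. These kernels are symmetric and entire. For $s$ in a compact subset of $\mathbb C$ and $y\ge0$, they are $O(e^{-y+2\sqrt{|s|y}})$.

If $|x|^2/2=s$, then $|x+Z|^2/2$ has density $T(s,\cdot)$ with respect to $\sigma$. In particular $\int T(s,y)\,d\sigma(y)=1$. Comparing power series gives

$$
\partial_yT(s,y)=-(\eta+s\partial_s)\tilde T(s,y).\tag{1}
$$

Take nodes $0\le s_1<\dots<s_m$ and weights $w_i\ge0$, with $s_m,w_m>0$. Put $W=\sum w_i$, and let $P$ be the isotropic input with mass $w_i/W$ at radius $\sqrt{2s_i}$. Define

$$
u(y)=\sum_i w_iT(s_i,y),\qquad V(s)=\int T(s,y)\log u(y)\,d\sigma(y).
$$

The output density at $x$ is $\Gamma(\eta)(2\pi)^{-\eta}u(|x|^2/2)/W$. Therefore

$$
\Phi_P(2s)=\log W-c_*-V(s),\qquad c_*=\eta+\log\Gamma(\eta).\tag{2}
$$

We have $-y-O(1)\le\log u(y)\le-y/2+O(1)$. Hence $V$ is entire and $V(s)\to-\infty$ as $s\to+\infty$.

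The function $V$ is also jointly analytic in $s$, the nodes and the weights, even when $s_1=0$ or $w_1=0$. To see this, let the nodes and weights range over a small complex polydisc. The asymptotic formula $\mathrm I_\nu(z)\sim e^z/\sqrt{2\pi z}$ shows that, uniformly for large $y$, the term $w_mT(s_m,y)$ is nonzero and dominates the others. For bounded $y$, the function $u$ stays close to a positive function. Thus $\log u$ is holomorphic in the parameters and uniformly $O(1+y)$. This also justifies differentiation under the integral sign.

Define two more entire kernels:

$$
L(s,t)=\int\frac{T(s,y)T(t,y)}{u(y)}\,d\sigma(y),\qquad
\tilde L(s,t)=\int\frac{\tilde T(s,y)\tilde T(t,y)}{u(y)}\,y\,d\sigma(y).
$$

A variation $(\dot w_i,\dot s_i)$ of the parameters changes $V$, at fixed $s$, by

$$
\dot V(s)=\sum_i\big[\dot w_iL(s,s_i)+w_i\dot s_i\,\partial_2L(s,s_i)\big].\tag{3}
$$

By (1) and symmetry, $y^{\eta-1}\partial_sT=-\partial_y(y^\eta\tilde T)$. Integration by parts gives $V'(s)=\int\tilde T(s,y)\,(u'/u)(y)\,y\,d\sigma(y)$. Applying (1) to $u'$ yields

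$$
-V'(s)=\sum_i\big[\eta w_i\tilde L(s,s_i)+w_is_i\,\partial_2\tilde L(s,s_i)\big].\tag{4}
$$

This is the radial form of translation invariance.

### Total positivity

A *list* is a nondecreasing finite sequence in $[0,\infty)$. Put $\Delta(a)=\prod_{i<j}(a_j-a_i)$. For a smooth kernel $H$ and strictly increasing lists $a,b$ of length $p$, let

$$
D_H(a;b)=\frac{\det\big(H(a_i,b_j)\big)}{\Delta(a)\Delta(b)}.
$$

This is a determinant of divided differences, so it extends continuously to all lists. We will repeatedly use the composition formula [12]

$$
\det\Big(\int\phi_i\psi_j\,d\omega\Big)=\int_{y_1<\dots<y_p}\det(\phi_i(y_l))\det(\psi_j(y_l))\,d\omega^{\otimes p}.\tag{5}
$$

**Lemma 3.** $D_H(a;b)>0$ for all lists $a,b$ of equal length and $H\in\{T,\tilde T,L,\tilde L\}$.

*Proof.* Expand the power series of $T_\nu$ by the Cauchy–Binet formula. Generalized Vandermonde determinants at increasing nonnegative points are nonnegative. Keeping only the exponents $0,\dots,p-1$ gives

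$$
D_{T_\nu}(a;b)\ge e^{-\sum a_i-\sum b_i}\prod_{j=0}^{p-1}\frac1{j!\,\Gamma(j+\nu)},
$$

and this bound extends to all lists by continuity. By (5), $D_L(a;b)$ is the integral of $D_T(a;y)D_T(b;y)\Delta(y)^2$ against a positive density. The same argument applies to $\tilde L$. ∎

Suppose no value occurs more than twice in $a$. Let $\phi\langle a\rangle$ be the vector whose $l$th entry is $\phi(a_l)$ at a first occurrence and $\phi'(a_l)$ at a second occurrence. Apply this rule in both variables to define the matrix $H\langle a;b\rangle$. Taking limits gives

$$
\det H\langle a;b\rangle=\Delta^*(a)\Delta^*(b)D_H(a;b),\tag{6}
$$

where $\Delta^*>0$ is the product of the nonzero factors of $\Delta$.

**Lemma 4.** $V$ has at most $K(P)$ zeros in $[0,\infty)$, counted with multiplicity.

*Proof.* Let $\omega$ be a nonzero signed measure consisting of finitely many atoms and a $\sigma$-density of size $O(1+y)$. Suppose $[0,\infty)$ is divided into consecutive intervals $J_1,\dots,J_q$, possibly single points, on each of which $\omega$ has one sign. We claim that $G=\int T(\cdot,y)\,d\omega(y)$ has at most $q-1$ zeros.

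Discard the intervals of $|\omega|$-measure zero. Then $G=\sum_j\pm G_j$, where $G_j=\int_{J_j}T(\cdot,y)\,d|\omega|(y)$. For any list $a$ of length $q$, the matrix of divided differences $G_j[a_1,\dots,a_i]$ has determinant

$$
\int_{J_1\times\dots\times J_q}D_T(a;y)\Delta(y)\,d|\omega|^{\otimes q}>0.
$$

So $G$ cannot vanish on $a$ with multiplicity, which proves the claim.

The measure $\sum w_i\delta_{s_i}-\sigma$ has $K(P)+1$ such intervals. Hence $u-1$ has at most $K(P)$ zeros. Now apply the claim to $d\omega=\log u\,d\sigma$. ∎

## 3. Optimality is decided at the origin

Let $K\ge2$ and $m=\lceil K/2\rceil$. A *$K$-configuration* consists of nodes and weights as in Section 2, with $w_2,\dots,w_m>0$, subject to the following conventions.

| | Restriction | Inner parameter $\tau\ge0$ | List $z=(z_1,\dots,z_K)$ |
|---|---|---|---|
| $K$ even | $w_1>0$ | $\tau=s_1$ | $(s_1,s_1,s_2,s_2,\dots,s_m,s_m)$ |
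| $K$ odd | $s_1=0$ | $\tau=w_1$ | $(0,s_2,s_2,\dots,s_m,s_m)$ |

There are $K$ free parameters. The amplitude of the configuration is $A=\sqrt{2s_m}$. We call it *proper* if $\tau>0$, and then $K(P)=K$. A $K$-configuration with $\tau=0$ is the same thing as a proper $(K-1)$-configuration.

Put

$$
a=(z_1,\dots,z_{K-1}),\qquad b=(z_2,\dots,z_K).
$$

The configuration is *stationary* if it satisfies the $K-1$ equations

$$
V\langle a\rangle=0.\tag{7}
$$

In that case (2) gives

$$
I(P)=\log W-c_*,\qquad V(s)=I(P)-\Phi_P(2s).\tag{8}
$$

Conversely, the normalization $W=e^{I(P)+c_*}$ turns any stationary input into a proper stationary configuration.

For a stationary configuration, write

$$
V(s)=-R(s)\prod_{l=1}^{K-1}(s-a_l),\qquad \gamma=R(0).\tag{9}
$$

The function $R$ is entire. The number $\gamma=-V[a_1,\dots,a_{K-1},0]$ is analytic in the parameters. For a proper configuration, (8) and (9) give

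$$
g(P)=\begin{cases}-V(0)=-\gamma\prod_{l\ge1}a_l,&K\text{ even},\\[2pt] -\frac12V'(0)=-\frac12\gamma\prod_{l\ge2}a_l,&K\text{ odd}.\end{cases}\tag{10}
$$

Both products are positive. Call a stationary configuration *optimal* if its input is $P_A$ at its own amplitude $A$.

**Lemma 5.**

1. Every $P_A$ is given by a proper stationary configuration of amplitude $A$.
2. A stationary configuration is optimal if and only if $\gamma\ge0$. In that case $R>0$ on $(0,\infty)$.
3. The stationary $(K+1)$-configurations with $\tau=0$ are exactly the proper stationary $K$-configurations with $\gamma=0$. Regarded as $(K+1)$-configurations, they have $\gamma>0$.

*Proof.* (1) Normalize $W=e^{C(A)+c_*}$. Then $V\ge0$ on $[0,A^2/2]$, with equality at the nodes. Every node in the interior of this interval is therefore a zero of order at least two. If $s_m<A^2/2$, the nodes account for $K(P_A)$ zeros. Since $V\to-\infty$, there is another zero in $[A^2/2,\infty)$, contrary to Lemma 4. Thus $s_m=A^2/2$ and (7) holds.

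(2) The product in (9) is negative on $[0,s_m]$ away from the nodes. Optimality is therefore equivalent to $R\ge0$ on that interval, and it implies $\gamma\ge0$.

By Lemma 4, $R$ has at most one zero in $[0,\infty)$, counted with multiplicity. Also $R(s)>0$ for large $s$. A zero in $(0,\infty)$ would be simple and would force $R(0)<0$. So $\gamma\ge0$ implies $R>0$ on $(0,\infty)$.

(3) Passing from a proper $K$-configuration to the corresponding $(K+1)$-configuration adds one entry $0$ to the list $a$. This proves the first assertion. The longer list accounts for all $K$ zeros allowed by Lemma 4. The new quotient $R$ therefore has no zero in $[0,\infty)$, and so it is positive there. ∎

## 4. Comparison of $L$ and $\tilde L$

We use two published results.

**Four functions inequality** [13, Theorem 2.1]. Let $F_1,\dots,F_4\ge0$ be measurable functions on a product of real intervals with a product of $\sigma$-finite measures. Let $\vee$ and $\wedge$ denote coordinatewise maximum and minimum. If $F_1(y)F_2(y')\le F_3(y\vee y')F_4(y\wedge y')$ for all $y,y'$, then $\int F_1\int F_2\le\int F_3\int F_4$.

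**Bessel bridge formula** [14, 15]. For a Bessel bridge $\rho_t$ of index $\nu\ge0$ from $r>0$ to $r'>0$ in unit time, and for $\theta\ge0$,

$$
\mathbb E\exp\Big(-\frac\theta2\int_0^1\frac{dt}{\rho_t^2}\Big)=\frac{\mathrm I_{\sqrt{\nu^2+\theta}}(rr')}{\mathrm I_\nu(rr')}.\tag{11}
$$

Call smooth functions $\phi_1,\dots,\phi_p$ on $(0,\infty)$ a *positive system* if every minor $\det(\phi_{i_j}(y_l))$ with increasing indices and increasing points is positive.

**Lemma 6.** Let $(\phi_i)$ and $(\psi_j)$ be positive systems of length $p\ge2$, with $\phi_i\psi_j\in L^1(\sigma)$. Let $h:(0,\infty)\to(0,1]$ be nondecreasing. Put $G_h=(\int\phi_i\psi_jh\,d\sigma)_{i,j}$, and obtain $G_h'$ by deleting a fixed row $\alpha$ and a fixed column $\beta$. Then

$$
\frac{\det G_h}{\det G_h'}\le\frac{\det G_1}{\det G_1'}.
$$

*Proof.* Let $\Omega=\{0<y_1<\dots<y_{p-1}\}$. This set is convex and closed under $\vee$ and $\wedge$. For $y\in\Omega$ and $x>0$, define

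$$
\Lambda_\phi(y)=\det(\phi_i(y_l))_{i\ne\alpha},\qquad
E_\phi(y,x)=\frac{\det\big(\phi_i(y_1),\dots,\phi_i(y_{p-1}),\phi_i(x)\big)_{i\le p}}{\Lambda_\phi(y)}.
$$

Define $\Lambda_\psi$ and $E_\psi$ in the same way, with $\beta$ in place of $\alpha$.

Let $\lambda_l\in\operatorname{span}\{\phi_i:i\ne\alpha\}$ be the Lagrange functions, so that $\lambda_l(y_j)=\delta_{lj}$. By positivity of the minors:

- $\lambda_l(x)$ has the sign of $\prod_{j\ne l}(x-y_j)/(y_l-y_j)$;
- $E_\phi(y,x)$ has the sign of $\prod_j(x-y_j)$.

*Step 1.* We have $\partial_{y_j}\log\Lambda_\phi=\lambda_j'(y_j)$. Differentiating the interpolation conditions gives $\partial_{y_l}\lambda_j=-\lambda_j'(y_l)\lambda_l$. Hence, for $j\ne l$,

$$
\partial_{y_j}\partial_{y_l}\log\Lambda_\phi=-\lambda_j'(y_l)\lambda_l'(y_j)\ge0.
$$

The inequality holds because each factor has weakly the same sign as for polynomial interpolation, where the expression equals $(y_j-y_l)^{-2}$.

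Integrate these mixed derivatives over the parallelogram with vertices $y\wedge y',\,y,\,y\vee y',\,y'$. Its two edge directions are nonnegative and have disjoint supports. Doing the same for $\psi$ shows that $\pi=\Lambda_\phi\Lambda_\psi$ satisfies

$$
\pi(y)\pi(y')\le\pi(y\vee y')\pi(y\wedge y').
$$

*Step 2.* The function $E_\phi(y,\cdot)$ is $\pm\phi_\alpha$ plus a combination of the other $\phi_i$, and it vanishes at every $y_j$. Differentiating these conditions gives

$$
\partial_{y_l}E_\phi(y,x)=-(\partial_xE_\phi)(y,y_l)\,\lambda_l(x).
$$

For $x>y_{p-1}$, both $(\partial_xE_\phi)(y,y_l)$ and $\lambda_l(x)$ have weak sign $(-1)^{p-1-l}$. So the derivative is nonpositive. The same holds for $E_\psi$, and both functions are positive for such $x$. Therefore

$$
\varrho(y)=\int_{y_{p-1}}^\infty E_\phi(y,x)E_\psi(y,x)\,d\sigma(x)
$$

is nonincreasing on $\Omega$ for the coordinatewise order.

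*Step 3.* The function $\Pi(y)=\prod_lh(y_l)$ is nondecreasing. By (5) and $h\le1$,

$$
\det G_1'=\int_\Omega\pi,\qquad \det G_h'=\int_\Omega\pi\Pi,\qquad
\det G_1=\int_\Omega\pi\varrho,\qquad \det G_h\le\int_\Omega\pi\Pi\varrho .
$$

Apply the four functions inequality to $(\pi\Pi\varrho,\ \pi,\ \pi\Pi,\ \pi\varrho)$, extended by zero outside $\Omega$. It gives $\det G_h\det G_1'\le\det G_h'\det G_1$. ∎

**Lemma 7.** Let $a,b$ be strictly increasing lists of $p\ge2$ positive numbers. Obtain $a',b'$ by deleting $a_\alpha$ and $b_\beta$. Then $\hat L(s,t)=\sqrt{st}\,\tilde L(s,t)$ satisfies

$$
\det\hat L\langle a;b\rangle\,\det L\langle a';b'\rangle\le\det L\langle a;b\rangle\,\det\hat L\langle a';b'\rangle.\tag{12}
$$

*Proof.* Call a kernel $U$ with $0\le U\le T$ *good* if (12) holds with $\hat L$ replaced by

$$
L_U(s,t)=\int\frac{U(s,y)U(t,y)}{u(y)}\,d\sigma(y).
$$

By dominated convergence, pointwise limits of good kernels are good. We must show that

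$$
\hat T(s,y):=\sqrt{sy}\,\tilde T(s,y)=T(s,y)\,\frac{\mathrm I_\eta(2\sqrt{sy})}{\mathrm I_{\eta-1}(2\sqrt{sy})}
$$

is good, since $L_{\hat T}=\hat L$.

Let $\xi_t=|B_t|^2/2$ for a Brownian motion $B$ in $\mathbb R^n$. Its transition density with respect to $\sigma$ is $T^{(t)}(s,y)=t^{-\eta}T(s/t,y/t)$. Write $\mathbb E_{s\to y}$ for expectation over its bridge of unit duration.

Let $q\ge0$ be bounded, continuous and nonincreasing on $[0,\infty)$. For an integer $J\ge2$, put $h=e^{-q/J}$ and

$$
U_J(s,y)=T(s,y)\,\mathbb E_{s\to y}\prod_{l=1}^{J-1}h(\xi_{l/J}).
$$

Then $L_{U_J}$ is a composition of $2J$ copies of $T^{(1/J)}$. The middle variable is integrated against $d\sigma/u$, and every other intermediate variable against $h\,d\sigma$. Replacing every $h$ by $1$ gives $L$.

Insert the factors $h$ one at a time. At each step the matrix entries change from $\int\phi_i\psi_j\,d\sigma$ to $\int\phi_i\psi_jh\,d\sigma$. Here $\phi_i$ is the part of the composition joining $a_i$ to the variable in question, and $\psi_j$ is the part joining $b_j$ to it.

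These functions are finite and smooth. Indeed, for fixed $s$ we have $T(s,y)/u(y)=O(e^{c\sqrt y})$ for some $c$, the heat kernels preserve this growth class, and each part ends with a heat kernel. They form positive systems by Lemma 3 and (5). Also $\int\phi_i\psi_j\,d\sigma\le L(a_i,b_j)<\infty$. Lemma 6 therefore applies at every step, and $U_J$ is good.

Bridge paths are continuous. Letting $J\to\infty$ shows that

$$
T(s,y)\,\mathbb E_{s\to y}\exp\Big(-\int_0^1q(\xi_t)\,dt\Big)
$$

is good.

For $n\ge2$, take $q(s)=\min\{M,(n-1)/(4s)\}$ and let $M\to\infty$. Apply (11) with $\nu=\eta-1$ and $\theta=n-1$, so that $\nu^2+\theta=\eta^2$. The limit is $\hat T$.

For $n=1$, take $q(s)=M(\varepsilon-s)_+$, let $M\to\infty$, and then let $\varepsilon\downarrow0$. The expectation tends to the probability that the bridge avoids $0$. By the reflection principle this probability is $\tanh(2\sqrt{sy})$. Since $\mathrm I_{1/2}/\mathrm I_{-1/2}=\tanh$, the limit is again $\hat T$. ∎

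**Proposition 8.** Let $a,b$ be lists of length $p\ge2$ in which no value occurs more than twice. Let $\alpha$ be the position of the last occurrence of a value in $a$, and let $\beta$ be such a position in $b$. For $H=L$ and $H=\tilde L$, the entry $(H\langle a;b\rangle^{-1})_{\beta\alpha}$ is nonzero and has sign $(-1)^{\alpha+\beta}$. Moreover,

$$
\sqrt{a_\alpha b_\beta}\;\big|(L\langle a;b\rangle^{-1})_{\beta\alpha}\big|\le\big|(\tilde L\langle a;b\rangle^{-1})_{\beta\alpha}\big|.
$$

*Proof.* Deleting row $\alpha$ and column $\beta$ from $H\langle a;b\rangle$ leaves $H\langle a';b'\rangle$. The entry in question is therefore

$$
(-1)^{\alpha+\beta}\,\frac{\det H\langle a';b'\rangle}{\det H\langle a;b\rangle}.
$$

Both determinants are positive by Lemma 3 and (6).

For distinct positive entries, dividing (12) by the common factors gives

$$
\sqrt{a_\alpha b_\beta}\,D_{\tilde L}(a;b)\,D_L(a';b')\le D_L(a;b)\,D_{\tilde L}(a';b').
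$$

This extends to all lists by continuity. Now use (6), whose factors $\Delta^*$ do not depend on the kernel. ∎

## 5. Every sphere moves outward

**Proposition 9.** At any optimal $K$-configuration, proper or not, the Jacobian of (7) with respect to the $K-1$ parameters other than $\tau$ is invertible. The solution of the linearized equations with $\dot\tau=1$ has $\dot s_j>0$ for every node $s_j$ that is a free parameter.

*Proof.* If $K=2$, then $\tau=s_1$ and the Jacobian is $L(s_1,s_1)>0$. Assume $K\ge3$, so that $m\ge2$, and put $p=K-1$.

*Step 1: signs of the derivatives of $V$.* Set $d_m=-V'(s_m)$. For $i<m$ set $d_i=V''(s_i)$, except that $d_1=V'(0)$ when $K$ is odd. By (9), each $d_i$ is a positive multiple of $R(s_i)$. Lemma 5 gives

$$
d_2,\dots,d_m>0,\qquad d_1\ge0,\qquad d_1>0\ \text{ if }\tau=0.\tag{13}
$$

*Step 2: an interpolation formula.* Let $\alpha(i)$ be the last position of $s_i$ in $a$. For $j\ge2$, let $\beta(j)$ be the last position of $s_j$ in $b$. Explicitly,

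$$
\alpha(i)=p+1-2(m-i)\quad(i<m),\qquad \alpha(m)=p,\qquad \beta(j)=p-2(m-j).
$$

Thus $\alpha(i)+\beta(j)$ is odd for $i<m$ and even for $i=m$. For $H\in\{L,\tilde L\}$, put

$$
M^H_{ji}=\big|(H\langle a;b\rangle^{-1})_{\beta(j)\alpha(i)}\big|>0 .
$$

The list $b$ determines $p$ column functions: $H(\cdot,b_l)$ at a first occurrence and $\partial_2H(\cdot,b_l)$ at a second occurrence. Introduce one extra function,

$$
\chi=H(\cdot,0)\quad(K\text{ odd}),\qquad \chi=\partial_2H(\cdot,s_1)\quad(K\text{ even}).
$$

We claim that

$$
B^H_j:=-\big(H\langle a;b\rangle^{-1}\chi\langle a\rangle\big)_{\beta(j)}>0.
$$

Apply Cramer's rule, replacing column $\beta(j)$ by $\chi\langle a\rangle$. If $K$ is odd, then $\beta(j)$ is even, and we move this column to position $1$. If $K$ is even, then $\beta(j)$ is odd, and we move it to position $2$. In both cases the permutation is odd. The resulting matrix is $H\langle a;b^*\rangle$, where $b^*$ is obtained from $b$ by removing one copy of $s_j$ and adding one copy of $s_1$. Its determinant is positive, which proves the claim.

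Now let $\phi$ be a linear combination of $\chi$ and the column functions. Let $x_1$ be the coefficient of $\chi$, and for $j\ge2$ let $x_j$ be the coefficient of $\partial_2H(\cdot,s_j)$. Suppose that $\phi\langle a\rangle$ has entry $-t_i$ at $\alpha(i)$ for $i<m$, entry $t_m$ at $\alpha(m)$, and zeros elsewhere. Inverting $H\langle a;b\rangle$ and using the signs in Proposition 8, we obtain

$$
x_j=\sum_{i=1}^mM^H_{ji}t_i+B^H_jx_1,\qquad 2\le j\le m.\tag{14}
$$

*Step 3: translation.* Apply (14) to $\phi=-V'$ and $H=\tilde L$, using (4). By stationarity, the hypothesis holds with $t_i=d_i$. The coefficients are $x_j=w_js_j$ for $j\ge2$. Also $x_1=\eta w_1$ for odd $K$ and $x_1=w_1s_1$ for even $K$, so $x_1$ is a positive multiple of $\tau$.

By (13), $x_1$ and $d_1$ are nonnegative and not both zero. Dropping their terms gives

$$
w_js_j>\sum_{i=2}^mM^{\tilde L}_{ji}d_i .
$$

Define the positive matrix $\mathsf N=(M^L_{ji}d_i/w_j)_{2\le j,i\le m}$. Proposition 8 says that $\sqrt{s_is_j}\,M^L_{ji}\le M^{\tilde L}_{ji}$. Hence

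$$
\sum_{i=2}^m\mathsf N_{ji}\sqrt{s_i}\le\frac1{w_j\sqrt{s_j}}\sum_{i=2}^mM^{\tilde L}_{ji}d_i<\sqrt{s_j}.
$$

So $\mathsf N$ is a strict contraction for the norm $\max_{j\ge2}|v_j|/\sqrt{s_j}$.

*Step 4: the linearized equations.* Differentiating (7) gives

- $\dot V(s_i)=0$ and $\dot V'(s_i)=-d_i\dot s_i$ at each node occurring twice in $a$;
- $\dot V(s_m)=d_m\dot s_m$;
- $\dot V(0)=0$ if $K$ is odd, in which case also $\dot s_1=0$.

By (3), formula (14) applies to $\phi=\dot V$ and $H=L$, with $t_i=d_i\dot s_i$ and $x_j=w_j\dot s_j$ for $j\ge2$. Here $x_1=\dot\tau$ for odd $K$ and $x_1=w_1\dot\tau$ for even $K$. For $v=(\dot s_2,\dots,\dot s_m)$ we get

$$
v=\mathsf Nv+\dot\tau\,e,\qquad
e_j=\begin{cases}B^L_j/w_j,&K\text{ odd},\\[2pt] (M^L_{j1}d_1+B^L_jw_1)/w_j,&K\text{ even}.\end{cases}
$$

All $e_j$ are positive, and Step 3 gives $v=\dot\tau\sum_{l\ge0}\mathsf N^le$.

If $\dot\tau=0$, then all $\dot s_i$ vanish, so $\dot V\langle a\rangle=0$. Invertibility of $L\langle a;b\rangle$ then gives $\dot w=0$. Thus the Jacobian is invertible. If $\dot\tau=1$, every entry of $v$ is positive, and for even $K$ we also have $\dot s_1=1$. ∎

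By the analytic implicit function theorem, the solutions of (7) near an optimal $K$-configuration form a single analytic curve parametrized by $\tau$. Since $ds_m/d\tau>0$, we may parametrize it by $A=\sqrt{2s_m}$ instead. We call it the *$K$-branch*. Near the given configuration,

$$
\frac{d\tau}{dA}>0,\qquad \frac{ds_j}{dA}>0\quad\text{for every free node }s_j.\tag{15}
$$

Points of the branch with $\tau<0$ solve (7) but do not represent inputs.

## 6. Proofs of the theorems

### Local structure

Fix $A_*>0$, and represent $P_{A_*}$ by a proper optimal $K$-configuration. Let $\theta^-(A)$ be its $K$-branch, and let $Q_A$ be the corresponding input.

If $\gamma>0$ at $A_*$, Lemma 5 shows that $P_A=Q_A$ for all nearby $A$. So $K(P_A)$ is constant near $A_*$.

Suppose that $\gamma=0$. By Lemma 5(3), the same input is a stationary $(K+1)$-configuration with inner parameter $\tau^+=0$ and with $\gamma^+>0$. Let $\theta^+(A)$ be its $(K+1)$-branch. By (15), $\tau^+(A)>0$ for $A$ slightly above $A_*$, while $\gamma^+$ stays positive. Hence $\theta^+(A)$ is optimal there, and

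$$
K(P_A)=K+1\quad\text{for $A$ slightly above }A_*.\tag{16}
$$

We claim that $g_*:=\frac d{dA}g(Q_A)|_{A_*}$ is positive. Regard $\theta^-$ as a curve of $(K+1)$-configurations with inner parameter zero. It satisfies all their stationarity equations except one. The missing equation is $V(0)=0$ for even $K$ and $V'(0)=0$ for odd $K$. By (10), its left side is $-g(Q_A)$ or $-2g(Q_A)$, respectively.

If $g_*=0$, the tangent vector of $\theta^-$ solves the linearized $(K+1)$-equations with $\dot\tau=0$. By Proposition 9 it is zero. This is impossible, because the outer node $A^2/2$ has derivative $A_*\ne0$.

If $g_*<0$, then (10) and Lemma 5 show that $Q_A$ is optimal slightly above $A_*$. This contradicts (16) and the uniqueness of $P_A$.

Thus $g_*>0$. By (10) and Lemma 5, $P_A=Q_A$ with $\gamma>0$ for $A$ slightly below $A_*$.

We have shown that $K(P_A)$ is a nondecreasing, left-continuous step function of $A$. Its jumps have size one, do not accumulate in $(0,\infty)$, and occur exactly where $g(P_A)=0$.

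### Small and large amplitudes

For an input on the ball of radius $A$,

$$
\nabla^2\log f_P(y)=\operatorname{Cov}(X\mid Y=y)-\mathrm{Id},
$$

and the trace of this matrix is at most $A^2-n$. If $A<\sqrt n$, then $i(\cdot;P_A)$ is strictly subharmonic and has no interior maximum. So $K(P_A)=2$ for small $A$, as is known from [6].

Next let $A\ge1$, let $P_A$ have $m$ radii, and write $\mathsf h$ for differential entropy. Given $|X|=r$, we have $\mathbb E(|Y|-r)^2\le n$. Gibbs' inequality gives

$$
\mathsf h(Y\mid |X|=r)\le\frac n2+\log\int_{\mathbb R^n}e^{-(|y|-r)^2/2}dy\le(n-1)\log A+O_n(1).
$$

Thus $\mathsf h(Y)\le\log m+(n-1)\log A+O_n(1)$. Comparison with the uniform input on the ball gives $\mathsf h(Y)\ge n\log A-O_n(1)$. Hence $m\to\infty$ as $A\to\infty$.

The jumps therefore form a sequence $A_1<A_2<\cdots\to\infty$. This proves Theorem 1(a).

### Theorem 1(b), (c) and Theorem 2

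On $(A_{k-1},A_k]$, the optimal configuration locally follows a $(k+1)$-branch. The local analysis continues this branch across each positive endpoint. The masses are $w_i/W$, the squared radii are $2s_i$, and $C=\log W-c_*$. If the origin is an atom, then $e^{C(A)}P_A(\{0\})=e^{-c_*}\tau$. So (b) follows from (15).

At $A_*=A_k$ we have $K=k+1$, and $g_k=g_*>0$. If $k$ is odd, the new mass at the origin is $\tau^+/W$. If $k$ is even, the new squared radius is $2\tau^+$. The function $\tau^+$ is analytic, vanishes at $A_k$, and has positive derivative there. This proves (c).

The first assertion of Theorem 2 is Lemma 5(2) together with (10). In particular, a stationary input with $g(P)=0$ is optimal, and its amplitude is a jump point. If $K(P)=k+1$, that point is $A_k$. Conversely, $P_{A_k}$ has these properties. This proves Theorem 2. ∎

### Theorem 1(d)

On the parameter space of $(K+1)$-configurations, consider the analytic function

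$$
F=\int(u-u\log u)\,d\sigma=W-\sum_iw_iV(s_i).
$$

Its derivatives are

$$
\partial_{w_i}F=-V(s_i),\qquad \partial_{s_i}F=-w_iV'(s_i).
$$

On both branches $\theta^\pm$, we have $F=W=e^{I+c_*}$.

The points $\theta^+(A)$ and $\theta^-(A)$ have the same outer node and differ by $O(\delta)$. In the remaining coordinates, the gradient of $F$ vanishes at $\theta^+$. At $\theta^-$, only its $\tau$-component can be nonzero. The trapezoid rule along the segment joining the two points gives

$$
F(\theta^+)-F(\theta^-)=\tfrac12\,\partial_\tau F(\theta^-)\,\tau^+(A)+O(\delta^3).
$$

Let $W_*$ be the value of $W$ at $A_k$.

- For odd $k$, $\partial_\tau F(\theta^-)=g(Q_A)$ and $\tau^+=W_*\ell_k\delta+O(\delta^2)$.
- For even $k$, $\partial_\tau F(\theta^-)=2w_1g(Q_A)$, where $w_1=W_*\mu_k+O(\delta)$, and $\tau^+=\frac12c_k\delta+O(\delta^2)$.

Since $g(Q_A)=g_k\delta+O(\delta^2)$, in both cases

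$$
F(\theta^+)-F(\theta^-)=W_*\kappa_k\delta^2+O(\delta^3).
$$

Taking logarithms gives $C(A)-I(Q_A)=\kappa_k\delta^2+O(\delta^3)$. The two analytic pieces of $C$ therefore have the same value and first derivative at $A_k$, and their second derivatives differ by $2\kappa_k>0$.

It remains to show that $Q_A$ is the unique best input of the old type. Identify an isotropic input with the symmetric law of $\pm|X|$ on the line. The condition $K(P)\le K$ says that this law has at most $K$ atoms. This condition is weakly closed, so a restricted maximizer exists at each amplitude.

Let $A^{(j)}\downarrow A_k$, and let $P^{(j)}$ be any restricted maximizers. Then $I(P^{(j)})\ge I(Q_{A^{(j)}})\to C(A_k)$. By compactness, continuity and uniqueness, $P^{(j)}\to P_{A_k}$ weakly. The limiting law on the line has exactly $K$ atoms. Hence $K(P^{(j)})=K$ for large $j$, and the radii and masses converge.

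Normalize $W=e^{I(P^{(j)})+c_*}$. Maximality in the masses gives $V(s_i)=0$ for all $i$. Since $\partial I/\partial s_i=-(w_i/W)V'(s_i)$, maximality also gives $V'(s_i)=0$ at every node with radius strictly between $0$ and $A^{(j)}$. By (13) and continuity, $V'(s_m)<0$ for large $j$, so the outer radius equals $A^{(j)}$.

Thus $P^{(j)}$ solves (7). Local uniqueness of the $K$-branch gives $P^{(j)}=Q_{A^{(j)}}$ for large $j$. The sequences were arbitrary, so this completes the proof of Theorem 1. ∎
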